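\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{expl}{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ttt}{\mathscr{T}}
\newcommand{\DD}{\mathscr{D}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\veps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}

\title[Extremal determinants at every real energy]
{Extremal determinants of Schr\"odinger operators on bounded intervals at every real energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\ttt_V$ be the Dirichlet Schr\"odinger operator on the unit interval. For every real $\lambda$, every $1\le q<\infty$ and every $n\ge0$, we find the supremum of $|\det(\ttt_V-\lambda)|$ over the potentials in an $L^q$ ball which have $n$ eigenvalues below $\lambda$, together with all extremals. The case $n=\lambda=0$ is the theorem of Aldana, Caillau and Freitas. For $q>1$ the maximizer is unique, changes sign $2n$ times, and is stable with the optimal exponent $\max\{2,q\}$. For $q=1$ the extremals combine positive pulses with negative Dirac masses, and need be neither unique nor symmetric. We also solve the problem of minimizing $\det\ttt_V$, for balls of any radius.
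\end{abstract}

\maketitle

\section*{Introduction}

The functional determinant is the usual substitute for the divergent product of the eigenvalues $\lambda_1,\lambda_2,\dots$ of a positive elliptic operator. Following Ray and Singer~\cite{RS}, one continues $\zeta(z)=\sum_j\lambda_j^{-z}$ to the origin and takes $e^{-\zeta'(0)}$ as the value of the product. For the operator $\ttt_V=-\mathrm{d}^2/\mathrm{d}t^2+V$ on $[0,1]$, with Dirichlet conditions and a real potential, the result is the Gelfand--Yaglom formula
\begin{equation}\label{GY}
\det(\ttt_V-\lambda)=2y(1),
\end{equation}
where
\begin{equation}\label{ivp}
-y''+Vy=\lambda y,\qquad y(0)=0,\quad y'(0)=1.
\end{equation}
See~\cite{GY,LS,BFK} for smooth potentials and~\cite{ACF} for integrable ones. The right-hand side of~\eqref{GY} is entire in $V$ and $\lambda$. We take it as the definition of the determinant when the operator is not positive, or when $V$ is a measure.

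Aldana, Caillau and Freitas~\cite{ACF} maximized $\det\ttt_V$ subject to $\|V\|_q\le A$. They reduced the question to non-negative potentials and used the Pontryagin maximum principle to obtain a unique maximizer: a centred pulse if $q=1$, and a power of the solution of a nonlinear equation if $q>1$. Bounded potentials on the circle were then treated in~\cite{CCFP}. Related extremal problems for the terminal value of a solution had been studied by Ess\'en~\cite{Es} and Karaa~\cite{Ka}. There is also a large literature on extremal eigenvalues in $L^q$ balls, in which pulses and Dirac masses are familiar extremals~\cite{Ha,WMZ}. Recent work covers nodes~\cite{CGMZ} and the sum of the first two eigenvalues~\cite{MTXZ}.

Here we bound the whole function $\lambda\mapsto\det(\ttt_V-\lambda)$ on the real line. Since the constraint bears on $V$, the energy $\lambda$ cannot be absorbed into the potential. Moreover, the reduction to $V\ge0$ fails once there are eigenvalues below $\lambda$. Fix $\lambda\in\R$ and $q\in[1,\infty)$. For $n\ge0$, with the convention $\lambda_0=-\infty$, let
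\[
\OO_n=\{V\in L^q[0,1]:\ \lambda_n(V)<\lambda<\lambda_{n+1}(V)\},\qquad A_n=\inf_{V\in\OO_n}\|V\|_q .
\]
We say that potentials in $\OO_n$ are of \emph{class} $n$. Equivalently, $y$ has exactly $n$ zeros in $(0,1)$ and $y(1)\ne0$; this form of the definition also applies to measures. The determinant has sign $(-1)^n$ on $\OO_n$ and vanishes outside these sets. The ball of radius $A>0$ meets $\OO_n$ if and only if $A>A_n$, and we then consider the problem
\begin{equation}\label{prob}
M_n=\sup\big\{|\det(\ttt_V-\lambda)|:\ V\in\OO_n,\ \|V\|_q\le A\big\}.
\end{equation}

For $q=1$ the answer is given by elementary functions. For $c>0$ put
\[
h_*(c)=\max_{w\in\R}\Big(w-\frac{|w^2+\lambda|}{2c}\Big)=
\begin{cases}(c^2-\lambda)/(2c)&\text{if }c^2+\lambda>0,\\ \sqrt{-\lambda}&\text{otherwise.}\end{cases}
\]
Call $(c,h)$ \emph{admissible} if $h\ge h_*(c)$ and $h^2+\lambda>0$, and for such a pair set
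\[
r=\sqrt{(c^2+2ch-\lambda)_+},\qquad
T_n(c,h)=\int_h^\infty\frac{\mathrm{d}w}{w^2+\lambda}+n\int_{|w+c|\ge r}\frac{\mathrm{d}w}{w^2+\lambda}.
\]

\begin{thmx}[Extremal $L^1$ potentials]\label{thmA}
Let $q=1$, $\lambda\in\R$, $n\ge0$ and $A>A_n$. There is exactly one triple $(c,h,\ell)$, with $(c,h)$ admissible and $\ell\ge0$, such that
\begin{equation}\label{triple}
\ell\,(h-h_*(c))=0,\qquad T_n(c,h)+\ell=1,\qquad (c^2+\lambda)\ell+2nr=A.
\end{equation}
In terms of this triple,
\begin{equation}\label{valueL1}
M_n=\frac{2e^{c\ell}}{\sqrt{h^2+\lambda}}\left(\frac{(c+r)^2+\lambda}{(c-r)^2+\lambda}\right)^{n/2}.
\end{equation}
This is also the maximum over measures of class $n$ and total variation at most $A$. The maximizing measures are precisely
\begin{equation}\label{extL1}
\nu=(c^2+\lambda)\sum_{j=1}^{n+1}\chi_{I_j}\dd t-2r\sum_{j=1}^n\delta_{x_j},
\end{equation}
where the intervals $I_j$ have arbitrary non-negative lengths with sum $\ell$ and are placed as follows. In the $j$-th nodal interval of $y$, the pulse $I_j$, if present, starts when $y'/y$ reaches $c$, and $x_j$ is the time at which $y'/y$ reaches $r-c$. In particular, the supremum is attained in $L^1$ if and only if $nr=0$.
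\end{thmx}

When $n=\lambda=0$ we find $c=1+\sqrt{1+A}$, $h=c/2$, $\ell=A/c^2$ and $M_0=4e^{c-2}/c$, which is the $L^1$ theorem of~\cite{ACF}. When $n\ge1$ and $\ell>0$, the extremals form an $n$-parameter family. This degeneracy disappears for $q>1$. Write $\alpha=q/(q-1)$ and consider the problem
\begin{equation}\label{bvp}
\begin{gathered}
\Psi''-|\Psi|^\alpha+4\lambda\Psi+2H=0,\qquad \Psi(0)=\Psi(1)=0,\\
V=\frac{q}{4q-2}\,|\Psi|^{\alpha-1}\sgn\Psi,\qquad \|V\|_q=A,
\end{gathered}
\end{equation}
in which the constant $H$ is one of the unknowns.

\begin{thmx}[Extremal $L^q$ potentials, $q>1$]\label{thmB}
Let $1<q<\infty$, $\lambda\in\R$, $n\ge0$ and $A>A_n$. Exactly one solution of~\eqref{bvp} satisfies $\Psi'(0)>0$ and has $2n$ zeros in $(0,1)$. Its potential $V_*$ is the unique maximizer in~\eqref{prob}. It is symmetric about $1/2$ and consists of $n+1$ congruent positive arches separated by $n$ congruent negative ones. Furthermore, there is $\kappa=\kappa(q,\lambda,n,A)>0$ such that
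\begin{equation}\label{stab}
|\det(\ttt_V-\lambda)|\le M_n-\kappa\,\|V-V_*\|_q^{\max\{2,q\}}
\end{equation}
for all $V\in\OO_n$ with $\|V\|_q\le A$. The exponent cannot be lowered.
\end{thmx}

For $n=\lambda=0$ the maximizer is the one found in~\cite{ACF}, and~\eqref{stab} makes the uniqueness proved there quantitative. The values $M_n$ for different classes can be compared, which removes the restriction on the number of eigenvalues.

\begin{thmx}[Sharp bound on the whole ball]\label{thmC}
Let $1\le q<\infty$, $\lambda\in\R$ and $A>0$. The integers $n$ with $A>A_n$ form a finite non-empty interval. On it $M_{n-1}M_{n+1}\le M_n^2$, with strict inequality if $q>1$. We have
\[
\sup_{\|V\|_q\le A}|\det(\ttt_V-\lambda)|=\max_n M_n,
\]
and for $q>1$ this supremum is attained by either one or two potentials.
\end{thmx}

Finally we return to $\lambda=0$ and supply the lower bound which matches the upper bound of~\cite{ACF}. In this case $A_1$ is the best constant in the $L^q$ Lyapunov inequality.

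\begin{thmx}[Minimal potentials]\label{thmD}
Let $\lambda=0$ and $A>0$.
\begin{enumerate}
\item[(i)] With $c=1+\sqrt{1+A}$,
\[
\inf_{\|V\|_1\le A}\det\ttt_V=
\begin{cases}
2-A/2&\text{if }A\le8+4\sqrt2,\\[1mm]
-(3+2\sqrt2)\,e^{-2\sqrt2}\cdot\dfrac4c\,e^{c-2}&\text{if }A>8+4\sqrt2.
\end{cases}
\]
The infimum is not attained in $L^1$. Among measures, it is attained only by $-A\delta_{1/2}$ in the first case. In the second case the minimizers form a one-parameter family, each consisting of two pulses of height $c^2$ (one of which may be absent) on either side of a Dirac mass of weight $-2\sqrt2\,c$.
\item[(ii)] For $1<q<\infty$, $\det\ttt_V$ has a unique minimizer on the ball $\|V\|_q\le A$. If $A\le A_1$, it is given by the only solution of~\eqref{bvp} with $\Psi<0$ on $(0,1)$. If $A>A_1$, it is the potential of Theorem~\ref{thmB} with $n=1$.
\end{enumerate}
\end{thmx}

Thus, in $L^1$, the ratio between the two ends of the range of the determinant is independent of the radius once $A\ge8+4\sqrt2$. For $A\le4$, part~(i) is a simple consequence of Lyapunov's classical inequality. For $\lambda\ne0$, we do not determine the smallest value of $|\det(\ttt_V-\lambda)|$ on a ball on which the determinant has no zero.

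Our proofs rest on a sufficient condition for optimality. In the variable $w=y'/y$ the control system is one-dimensional, and its stationary Hamilton--Jacobi equation can be solved pointwise. This gives an exact formula for the amount by which an arbitrary potential falls short of the optimum. Verification arguments of this kind are classical. The pointwise solution above a critical level is the one known from the one-dimensional cell problem~\cite{LPV}, and Hamilton--Jacobi equations in projective variables are used in~\cite{CGG} to maximize the growth rate of positive linear systems. What is specific to the present problem is that $w$ passes through infinity, and each passage contributes the same constant.

Section~\ref{s1} collects preliminary facts and Section~\ref{s2} contains the basic identity. Theorems~\ref{thmA} and~\ref{thmB} are proved in Sections~\ref{s3} and~\ref{s4}, and Theorems~\ref{thmC} and~\ref{thmD} in Section~\ref{s5}.

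\section{The determinant and the nodal classes}\label{s1}

Let $\nu$ be a finite signed measure on $(0,1)$, with total variation $\|\nu\|$. A function $V$ is identified with $V\dd t$. Put $m=\nu-\lambda\dd t$. Then~\eqref{ivp} stands for the Volterra equation $y(t)=t+\int_0^t(t-x)y(x)\dd m(x)$. Its unique solution $y=y_\nu$ is Lipschitz, and $y'$ has bounded variation, with $\mathrm{d}y'=y\dd m$. At a zero of $y$ the derivative is continuous and, by uniqueness, non-zero. Iteration gives, for $\DD_\nu:=y_\nu(1)$,
\begin{equation}\label{series}
\DD_\nu=1+\sum_{k\ge1}\ \int\limits_{0<t_1<\dots<t_k<1}t_1(t_2-t_1)\cdots(1-t_k)\dd m(t_1)\cdots\mathrm{d}m(t_k).
\end{equation}
The $k$-th term is at most $\|m\|^k/k!$ in modulus. Hence $\DD$ is an entire function of $\nu$, and
\begin{equation}\label{growth}
\log|\DD_\nu|\le\|\nu\|+|\lambda|.
\end{equation}
Let $\tilde y_\nu$ be the solution with $\tilde y(1)=0$ and $\tilde y'(1)=-1$. Differentiating the Wronskian of $y_{\nu_2}$ and $\tilde y_{\nu_1}$, we get $\tilde y_\nu(0)=\DD_\nu$ and
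\begin{equation}\label{wronsk}
\DD_{\nu_2}-\DD_{\nu_1}=\int y_{\nu_2}\tilde y_{\nu_1}\dd(\nu_2-\nu_1).
\end{equation}

\begin{prop}\label{classes}
Each $\OO_n$ is open and non-empty, and $|\DD|$ is unbounded on it. For $A>0$, the ball $\|V\|_q\le A$ meets $\OO_n$ if and only if $A>A_n$. These values of $n$ form a finite non-empty interval.
\end{prop}

\begin{proof}
The Pr\"ufer angle solves $\theta'=\cos^2\theta+(\lambda-V)\sin^2\theta$ with $\theta(0)=0$, and $V\in\OO_n$ if and only if $n\pi<\theta(1)<(n+1)\pi$. Since $\theta(1)$ is continuous in $V$, the set $\OO_n$ is open. Multiplying $V$ by a factor slightly below one then gives the criterion $A>A_n$. The values of $\theta(1)$ on the ball form a bounded interval, and constant potentials show that it is not a point. This proves the last assertion. Finally, let $V-\lambda$ equal $-(2n+1)^2\pi^2$ on $(0,1/2)$ and $R^2$ on $(1/2,1)$. Then $V\in\OO_n$ and $|\DD_V|=\cosh(R/2)/((2n+1)\pi)$.
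\end{proof}

We shall first maximize $\log|\DD_V|-\mu\|V\|_q^q/q$ on $\OO_n$, for $\mu>0$. The next lemma shows that this reaches every radius.

\begin{lemma}\label{mult}
Suppose that, for each $\mu>0$, the pair $(a(\mu),d(\mu))$ lies in the closure of $\{(\|V\|_q,\log|\DD_V|):V\in\OO_n\}$ and satisfies
\[
\log|\DD_W|-\frac\mu q\|W\|_q^q\le d(\mu)-\frac\mu q\,a(\mu)^q\qquad\text{for all }W\in\OO_n .
\]
If $a$ is continuous, then it takes every value $A>A_n$.
\end{lemma}

\begin{proof}
By~\eqref{growth}, $d\le a+|\lambda|$. Therefore
\[
\frac\mu q\big(a(\mu)^q-\|W\|_q^q\big)\le a(\mu)+|\lambda|-\log|\DD_W| .
\]
Choose $W$ with $\|W\|_q<A$. The quotient $(a^q-\|W\|_q^q)/(1+a)$ has a positive lower bound on $a\ge A$, so $a(\mu)<A$ for large $\mu$. The same inequality gives $\liminf_{\mu\to0}a(\mu)\ge\log|\DD_W|-|\lambda|$ for every $W\in\OO_n$. By Proposition~\ref{classes}, $a(\mu)\to\infty$ as $\mu\to0$.
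\end{proof}

\section{An identity for the determinant}\label{s2}

From now on we write
\[
w=y'/y,\qquad s=s(w)=w^2+\lambda .
\]
Between the zeros of $y$ we have the Riccati equation $\mathrm{d}w=\mathrm{d}\nu-s(w)\dd t$. The function $w$ tends to $-\infty$ on the left of each zero and to $+\infty$ on its right. By $w(1)$ we mean $w(1-)$.

We use two standard facts on functions of bounded variation~\cite[Section~3.9]{AFP}. First, if $S$ is $C^1$ and $g=S'$, then
\[
\mathrm{d}\,S(w)=\bar g\dd w,\qquad \bar g(t):=\int_0^1g\big((1-x)w(t-)+xw(t+)\big)\dd x .
\]
Secondly, the non-atomic part of $\mathrm{d}w$ vanishes on each level set of $w$.

Call $(g,h)$ a \emph{test pair} if $h\in\R$, the function $g:\R\to\R$ is continuous, and
\[
\sgn g(w)=\sgn(w-h),\qquad g(w)=1/w+O(w^{-2})\quad\text{as }|w|\to\infty .
\]
Let $S$ be the primitive of $g$ for which $S(w)-\log w\to0$ as $w\to+\infty$. It has a strict global minimum at $h$. Define
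\begin{equation}\label{Lambda}
P=\lim_{w\to-\infty}\big(\log|w|-S(w)\big),\qquad \Lambda_k=h-S(h)+kP .
\end{equation}

\begin{prop}\label{identity}
For every test pair and every measure $\nu$ of class $k$,
\[
\Lambda_k-\log|\DD_\nu|=S(w(1))-S(h)+\int_0^1\big(h-w+g(w)s(w)\big)\dd t-\int\bar g\dd\nu ,
\]
where $\bar g=0$ at the zeros of $y$.
\end{prop}

\begin{proof}
Let $E=\log|y|+S(w)$. On each nodal interval,
\[
\mathrm{d}E=\big(w-g(w)s(w)\big)\dd t+\bar g\dd\nu,
\]
and both $w-g(w)s(w)$ and $\bar g$ are bounded. Since $\log|y|+\log|w|=\log|y'|$, we have $E(0+)=0$. For the same reason, at an interior zero $t_j$,
\[
E(t_j+)=\log|y'(t_j)|,\qquad E(t_j-)=\log|y'(t_j)|-P .
\]
The increments of $E$ over the $k+1$ nodal intervals therefore add up to $\log|\DD_\nu|+S(w(1))-kP$. Rearranging gives the identity.
\end{proof}

\section{Maximization over $L^1$ potentials and measures}\label{s3}

Let $(c,h)$ be admissible, and put $\mu=1/(2c)$ and
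\[
J=\{w:\ \mu s(w)+w-h<0\}=(-c-r,-c+r).
\]
If $\lambda\le0$, admissibility gives $h>\sqrt{-\lambda}$. It follows, for every $\lambda$, that $s>0$ outside $J$ and that $\bar J\subset(-\infty,h)$. In particular $T_n(c,h)$ is finite. Define
\[
g(w)=-\mu\quad(w\in J),\qquad g(w)=\frac{w-h}{s(w)}\quad(w\notin J).
\]
Then $(g,h)$ is a test pair, with the following properties.
\begin{enumerate}
\item[(a)] $h-w+gs$ is positive on $J$ and zero elsewhere.
\item[(b)] $g\ge-\mu$, and equality implies $|w+c|\le r$.
\item[(c)] $g\le\mu$, with equality if and only if $h=h_*(c)$ and $w=c$.
\end{enumerate}
The first two follow from the definition of $J$, and the third from that of $h_*$. Note that an admissible pair with $h=h_*(c)$ has $c^2+\lambda>0$ and $c>h$.

\begin{prop}\label{ineqL1}
Every measure $\nu$ of class $k$ satisfies
\begin{equation}\label{boundL1}
\log|\DD_\nu|\le\Lambda_k+\mu\|\nu\| .
\end{equation}
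Suppose that $\ell\ge0$ satisfies the first two equations in~\eqref{triple}. Then, for $k=n$, equality holds exactly for the measures~\eqref{extL1}. These have total variation $(c^2+\lambda)\ell+2nr$, and $2|\DD_\nu|$ equals the right-hand side of~\eqref{valueL1}.
\end{prop}

\begin{proof}
By Proposition~\ref{identity}, the right-hand side of~\eqref{boundL1} exceeds the left by
\begin{equation}\label{three}
\big[S(w(1))-S(h)\big]+\int_0^1(h-w+gs)\dd t+\int\big(\mu\dd|\nu|-\bar g\dd\nu\big).
\end{equation}
All three terms are non-negative, which proves~\eqref{boundL1}.

Suppose that they vanish and that $k=n$. Then $w(1)=h$. By (a), $w\notin J$ almost everywhere, so no one-sided limit of $w$ lies in the open set $J$. Also, $\bar g=\mu$ almost everywhere for $\nu_+$, and $\bar g=-\mu$ almost everywhere for $\nu_-$. Hence there is no atom at a zero of $y$, and by (c) there is no positive atom. At a negative atom, $g=-\mu$ on the whole interval across which $w$ jumps. By (b), the jump goes from $-c+r$ to $-c-r$, and the atom has weight $-2r$.

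The non-atomic part of $\nu$ is carried by the set where $w\in\{c,-c\pm r\}\setminus J$. There the non-atomic part of $\mathrm{d}w$ vanishes, so that of $\nu$ equals $s(w)\dd t$ and is non-negative. It is therefore carried by $\{w=c\}$, and it vanishes unless $h=h_*(c)$.

Thus $w$ is non-increasing on each nodal interval. It runs from $+\infty$ to $-\infty$ on the first $n$ of them, and from $+\infty$ to $h$ on the last. It obeys $w'=-s(w)$, except that it jumps across $J$ and may rest at $c$ during one interval $I_j$ in each passage. The total duration is $T_n(c,h)+\sum|I_j|$. Hence $\sum|I_j|=\ell$, and $\nu$ is of the form~\eqref{extL1}.

Conversely, any lengths with sum $\ell$ define such a motion of $w$ on $[0,1]$. The corresponding measure~\eqref{extL1} is of class $n$, and makes each term of~\eqref{three} vanish. To compute its determinant, consider $y'^2+\lambda y^2=y^2s(w)$. This quantity starts at $1$ and is constant off the support of $\nu$. It is multiplied by $e^{2c|I_j|}$ across $I_j$, and by $s(-c-r)/s(-c+r)$ across an atom. Its final value is $\DD_\nu^2(h^2+\lambda)$, which gives~\eqref{valueL1}.
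\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
(i) \emph{Approximation.} In~\eqref{extL1}, replace each atom by a well of width $\veps$ and depth $2r/\veps$. For small $\veps$ the norm is unchanged. As $\veps\to0$, the transfer matrix of the well tends to that of the atom. The solutions therefore converge uniformly, and in $C^1$ away from the points $x_j$, at which $y\neq0$. So these potentials belong to $\OO_n$ for small $\veps$, and their determinants converge to that of $\nu$.

(ii) \emph{Existence of the triple.} The function $T_n$ is continuous on the set of admissible pairs. It is strictly decreasing in $h$ and tends to $0$ as $h\to\infty$. If $c^2+\lambda\le0$, it tends to $\infty$ as $h\downarrow h_*(c)=\sqrt{-\lambda}$. If $c^2+\lambda>0$, the pair $(c,h_*(c))$ is admissible. In either case
\[
h(c)=\inf\{h>h_*(c):\ T_n(c,h)<1\},\qquad \ell(c)=1-T_n(c,h(c))
\]
solve the first two equations of~\eqref{triple}, with $(c,h(c))$ admissible and $\ell(c)\ge0$. Both are continuous in $c$, by the continuity of $h_*$ and $T_n$ and the strict monotonicity in $h$. By Proposition~\ref{ineqL1} and step~(i), Lemma~\ref{mult} applies with $\mu=1/(2c)$ and $a(\mu)=(c^2+\lambda)\ell+2nr$. It provides a value of $c$ for which the third equation holds.

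(iii) \emph{Conclusion.} Take any solution of~\eqref{triple}. By Proposition~\ref{ineqL1}, every measure of class $n$ with $\|\nu\|\le A$ satisfies $\log|\DD_\nu|\le\Lambda_n+\mu A$, with equality exactly for~\eqref{extL1}. By step~(i), the supremum over $L^1$ has the same value. Finally, a maximizing measure determines the triple. Indeed, $h=w(1)$ and $\ell$ is the total length of the pulses. If $\ell>0$, their height determines $c$. If $\ell=0$ there is an atom, because $A>0$, and $-c$ is the midpoint of the jump of $w$ there.
\end{proof}

\section{Maximization over $L^q$ potentials, $q>1$}\label{s4}

For $\mu>0$ consider the conjugate convex functions
\[
\phi(v)=\frac\mu q|v|^q,\qquad \phi^*(g)=\frac{\mu^{1-\alpha}}{\alpha}|g|^\alpha .
\]
We shall use the standard inequality
\begin{equation}\label{bregman}
B(a,b):=\phi(a)-\phi(b)-\phi'(b)(a-b)\ge\kappa_q\,\mu\,(|a|+|b|)^{q-2}(a-b)^2,
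\end{equation}
in which $\kappa_q>0$. If $g=\phi'(b)$, then $B(a,b)=\phi(a)+\phi^*(g)-ga$. Put
\[
K(w,g)=\phi^*(g)-g\,s(w)+w,\qquad h_0(\mu)=\max_{w\in\R}\big(w-\phi(s(w))\big).
\]
The function $K(w,\cdot)$ is strictly convex and coercive, with minimum $w-\phi(s(w))$. For $h>h_0$ the equation $K(w,g)=h$ therefore has two simple roots for every $w$. Let $g(w)$ be the smaller one, and set
\[
v(w)=(\phi^*)'(g(w)),\qquad \rho(w)=\frac1{s(w)-v(w)} .
\]
At the smaller root $K_g=v-s<0$. Hence $\rho>0$, and $g$ is a $C^1$ function of $(w,\mu,h)$.

\begin{lemma}\label{testq}
For $h>h_0$, the pair $(g,h)$ is a test pair. As $|w|\to\infty$ we have $v\to0$ and $w^2\rho\to1$, locally uniformly in $(\mu,h)$.
\end{lemma}

\begin{proof}
If $w<h$, then $K(w,0)<h$, so $g(w)<0$. If $w\ge h$, then $s(w)>0$, because $h_0\ge\sqrt{-\lambda}$ when $\lambda\le0$. In that case $K(w,g)>K(w,0)=w$ for all $g<0$. Hence $g(h)=0$, and $g(w)>0$ for $w>h$. For large $|w|$ we have $K(w,-2/|w|)>h>K(w,2/|w|)$, so $|g(w)|<2/|w|$. Then $gs=w-h+\phi^*(g)=w+O(1)$, and the remaining assertions follow.
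\end{proof}

Let $w_0$ be a point at which the maximum $h_0$ is attained. Since $s$ is even, $w_0\ge0$. Since the derivative vanishes there,
\begin{equation}\label{w0}
2w_0\,\phi'(s(w_0))=1,\qquad\text{and so}\qquad s(w_0)>0,\quad w_0>h_0 .
\end{equation}
The counterpart of the function $T_k$ is
\[
\Theta_k(\mu,h)=\int_h^\infty\rho\dd w+k\int_\R\rho\dd w .
\]

\begin{lemma}\label{timemap}
For each $\mu>0$ there is a unique $h(\mu)>h_0(\mu)$ with $\Theta_n(\mu,h(\mu))=1$. It depends continuously on $\mu$.
\end{lemma}

\begin{proof}
By Lemma~\ref{testq}, $\Theta_n$ is continuous on the open set $\{h>h_0(\mu)\}$. As $h$ increases to $\infty$, both $g(w)$ and $v(w)$ decrease strictly to $-\infty$. Hence $\Theta_n$ decreases strictly to $0$. It remains to prove that $\Theta_n\to\infty$ as $h\downarrow h_0$. The equation $K=h$ may be written as
\[
B(s,v)=h-\big(w-\phi(s)\big).
\]
By~\eqref{w0}, $\phi\circ s$ is smooth near $w_0$, so the right-hand side is at most $h-h_0+C(w-w_0)^2$ there. For $w$ near $w_0$ and $h\le h_0+1$, the function $v$ is bounded and $s$ is bounded away from $0$. Thus~\eqref{bregman} gives
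\[
\rho(w)\ge C^{-1}\big(h-h_0+(w-w_0)^2\big)^{-1/2}.
\]
Since $w_0>h_0$, the integral $\int_h^\infty\rho\dd w$ tends to $\infty$.
\end{proof}

Take $h=h(\mu)$ and $L=\int_\R\rho\dd w$. Define $w_\mu$ on $(0,L)$ by $t=\int_{w_\mu(t)}^\infty\rho\dd w$, and extend it with period $L$. Let $V_\mu=v(w_\mu)$; this is a continuous periodic function, equal to $0$ at the poles of $w_\mu$. By construction $w_\mu'=V_\mu-s(w_\mu)$. Near a pole, $u=1/w_\mu$ solves $u'=1-(V_\mu-\lambda)u^2$, as does $y/y'$. By uniqueness, $w_\mu=y'/y$ for the potential $V_\mu$. The equation $\Theta_n=1$ says that $w_\mu$ has $n$ poles in $(0,1)$ and that $w_\mu(1)=h$. In particular $V_\mu\in\OO_n$.

\begin{prop}\label{ineqLq}
Let $h=h(\mu)$. For every $k\ge0$ and $V\in\OO_k$,
\begin{equation}\label{deficit}
\Lambda_k+\frac\mu q\|V\|_q^q-\log|\DD_V|=S(w(1))-S(h)+\int_0^1B\big(V,v(w)\big)\dd t\ \ge0 .
\end{equation}
Both sides vanish if and only if $k=n$ and $V=V_\mu$. For each $A>A_n$ there is $\mu$ with $\|V_\mu\|_q=A$, and for any such $\mu$ the potential $V_\mu$ is the unique maximizer in~\eqref{prob}.
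\end{prop}

\begin{proof}
Since $h-w+gs=\phi^*(g)$, the identity is Proposition~\ref{identity}. Its right-hand side vanishes for $V_\mu$. If it vanishes for $V$, then $V=v(w)$ almost everywhere. Hence $w'=-1/\rho(w)$ on each nodal interval, starting from $+\infty$, so that $w=w_\mu$ and $V=V_\mu$. Next,
\[
\|V_\mu\|_q^q=\int_h^\infty|v|^q\rho\dd w+n\int_\R|v|^q\rho\dd w
\]
is continuous in $\mu$, by Lemmas~\ref{testq} and~\ref{timemap}. Lemma~\ref{mult} now provides $\mu$, and the last assertion follows from~\eqref{deficit} with $k=n$.
\end{proof}

\begin{prop}\label{ode}
The potentials arising from solutions of~\eqref{bvp} with $\Psi'(0)>0$ and $2n$ zeros in $(0,1)$ are exactly the potentials $V_\mu$ of norm $A$.
\end{prop}

\begin{proof}
Write $w=w_\mu$, $V=V_\mu$ and $G=g(w)$. Since $w'=K_g$, differentiation of $K(w,g(w))=h$ gives $G'=-K_w=2Gw-1$. Using $Gs-w=\phi^*(G)-h$, we obtain
\[
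G''=2G'w+2G(V-s)=2\phi^*(G)+2GV-4\lambda G-2h .
\]
At a pole of $w$ we have $G\to0$ and $G'\to1$. Thus $G$ is a $C^2$ solution of
\begin{equation}\label{Geq}
G''=\frac{4q-2}{q}\,\mu^{1-\alpha}|G|^\alpha-4\lambda G-2h,\qquad G(0)=0,\quad G'(0)=1 .
\end{equation}
Its zeros are the poles of $w$ and the points where $w=h$. Hence it has $2n$ zeros in $(0,1)$, and $G(1)=0$, $G'(1)=-1$. The substitution
\begin{equation}\label{scaling}
\Psi=\sigma G,\qquad H=\sigma h,\qquad \sigma^{\alpha-1}=\frac{4q-2}{q}\,\mu^{1-\alpha}
\end{equation}
turns~\eqref{Geq} and the relation $V=(\phi^*)'(G)$ into~\eqref{bvp}.

Conversely, let $(\Psi,H)$ be as in the statement. Put $\sigma=\Psi'(0)$ and define $G$, $h$ and $\mu$ by~\eqref{scaling}. Equation~\eqref{Geq} has the first integral
\[
G'^2-1=4G\big(\phi^*(G)-\lambda G-h\big).
\]
So the slopes of $G$ at its zeros are alternately $1$ and $-1$, and $G'(1)=-1$. Define
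\[
w=\frac{1+G'}{2G}=\frac{2(\phi^*(G)-\lambda G-h)}{G'-1}.
\]
This function has poles at the zeros of slope $1$, of which $n$ lie in $(0,1)$. It is $C^1$ elsewhere, and equals $h$ at the zeros of slope $-1$. The first integral says that $K(w,G)=h$, and~\eqref{Geq} then gives $w'=V-s(w)=K_g(w,G)$.

We claim that $h>h_0$. On the first arch of $G$, the function $w$ takes every value $x\ge h$. Hence $\min_gK(x,g)\le h$ for these $x$. The same holds for $x<h$, since $K(x,0)=x$. Thus $h\ge h_0$. Suppose that $h=h_0$. By~\eqref{w0}, $w=w_0$ at some time, and at that time $G$ minimizes $K(w_0,\cdot)$. So $G=\phi'(s(w_0))=1/(2w_0)$ and $w'=0$. It follows that $G'=2Gw-1=0$ and $G''=2G'w+2Gw'=0$. By uniqueness for the differential equation in~\eqref{Geq}, $G$ is constant, a contradiction.

Since $h>h_0$, the derivative $w'=K_g$ never vanishes. It is negative, because $w$ starts from $+\infty$ after each pole. Hence $G$ is the smaller root $g(w)$, and $w'=-1/\rho(w)$. Counting the poles and using $w(1)=h$, we get $\Theta_n(\mu,h)=1$. Therefore $h=h(\mu)$ and $V=V_\mu$.
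\end{proof}

\begin{prop}\label{stability}
Let $V_*=V_\mu$ have norm $A$. There is a constant $C$ with the following property. If $V\in\OO_n$, $\|V\|_q\le A$ and $\delta:=\log|\DD_{V_*}|-\log|\DD_V|\le1$, then $\|V-V_*\|_q^{\max\{2,q\}}\le C\delta$.
\end{prop}

\begin{proof}
Let $w$ be associated with $V$. By~\eqref{deficit}, $\int_0^1B(V,v(w))\dd t\le\delta$. On the $j$-th nodal interval define
\[
\tau(t)=(j-1)L+\int_{w(t)}^\infty\rho\dd w .
\]
Regarding $V_*$ as an $L$-periodic function, we have $v(w)=V_*\circ\tau$. Put $e=V-V_*\circ\tau$. The function $\tau$ is continuous on $[0,1]$, with $\tau(0)=0$, and $\tau'=1-\rho(w)e$ on each nodal interval. Since $\rho$ is bounded, $\tau$ is absolutely continuous and
\[
\veps:=\max_{[0,1]}|\tau(t)-t|\le C\|e\|_1 .
\]

Suppose that $q\le2$. By H\"older's inequality and~\eqref{bregman},
\[
\|e\|_q^2\le\big\||V|+|v(w)|\big\|_q^{2-q}\int_0^1(|V|+|v(w)|)^{q-2}e^2\dd t\le C\delta .
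\]
As $\alpha\ge2$, the function $V_*$ is Lipschitz. Hence $\|V-V_*\|_q\le\|e\|_q+C\veps\le C\delta^{1/2}$.

Suppose now that $q>2$. Then~\eqref{bregman} gives
\begin{equation}\label{weighted}
\int_0^1\big(|e|^q+|V_*\circ\tau|^{q-2}e^2\big)\dd t\le C\delta .
\end{equation}
We claim that $\|e\|_1\le C\delta^{1/2}$. Let $\bar\tau(t)=\max_{[0,t]}\tau$ and $Z=\{\tau<\bar\tau\}$. The increment of $\tau$ over each component of $Z$ is non-positive, so
\[
|Z|\le C\int_Z|e|\dd t\le C\|e\|_q|Z|^{1-1/q}.
\]
Hence $|Z|\le C\delta$ and $\int_Z|e|\dd t\le C\delta$. On the set $\{\tau'\le1/2\}$ we have $|e|\ge1/(2\sup\rho)$, so the integral of $|e|$ over this set is also at most $C\delta$. On the remaining set $Y$ we have $\tau=\bar\tau$ and $\bar\tau'=\tau'>1/2$ almost everywhere. As $\bar\tau$ is monotone and absolutely continuous,
\[
\int_Y|V_*\circ\tau|^{2-q}\dd t\le2\int_0^{(n+1)L}|V_*|^{2-q}\dd t<\infty .
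\]
The last integral converges because the zeros of $\Psi$ are simple and $(q-2)/(q-1)<1$. The Cauchy--Schwarz inequality and~\eqref{weighted} give $\int_Y|e|\dd t\le C\delta^{1/2}$. This proves the claim, and so $\veps^2\le C\delta$.

The function $U=|V_*|^{q/2}\sgn V_*$ is a multiple of $|\Psi|^{\alpha/2}\sgn\Psi$. It belongs to $H^1_{\rm loc}(\R)$, since $\alpha>1$. Moreover, $|V_*(a)-V_*(b)|^q\le C|U(a)-U(b)|^2$, since $q\ge2$. Therefore
\[
\|V_*\circ\tau-V_*\|_q^q\le C\veps\int_0^1\!\int_{t-\veps}^{t+\veps}U'(x)^2\dd x\dd t\le C\veps^2\le C\delta .
\]
Together with $\|e\|_q^q\le C\delta$, this completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Propositions~\ref{ineqLq} and~\ref{ode} give existence, uniqueness and the characterization by~\eqref{bvp}, since $V_*$ determines $\Psi$ and $H$. The function $G(1-t)$ also solves~\eqref{Geq}, which gives the symmetry. Arches of the same sign are congruent by periodicity. Estimate~\eqref{stab} follows from Proposition~\ref{stability}, because $\|V-V_*\|_q\le2A$ and
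\[
M_n-|\det(\ttt_V-\lambda)|=M_n(1-e^{-\delta})\ge\tfrac12M_n\min\{\delta,1\}.
\]

To see that the exponent is optimal, consider $W_\veps=A(V_*+f_\veps)/\|V_*+f_\veps\|_q$. This belongs to $\OO_n$ when $\|f_\veps\|_q$ is small. First take $f_\veps=\veps f$, where $f\ne0$ is smooth, is supported inside one arch, and satisfies $\int Gf\dd t=0$. Then $\|V_*+f_\veps\|_q=A+O(\veps^2)$, so $\|W_\veps-V_*\|_q$ is of exact order $|\veps|$. The function $\veps\mapsto|\DD_{W_\veps}|$ is smooth and maximal at $0$, so the loss in the determinant is $O(\veps^2)$. Hence the exponent is at least $2$. Next take $f_\veps=\chi_{(0,\veps)}$. Then $\|V_*+f_\veps\|_q=A+O(\veps)$ and $\|W_\veps-V_*\|_1=O(\veps)$. The loss is now $O(\veps)$, while $\|W_\veps-V_*\|_q\sim\veps^{1/q}$. Hence the exponent is at least $q$.
\end{proof}

\begin{expl}
For $q=2$ the maximizers are elliptic functions, for all $n$ and $\lambda$. With $\sigma=\Psi'(0)$, the function $X=\Psi-2\lambda$ satisfies $6X'^2=4X^3-g_2X-g_3$, where
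\[
g_2=24H+48\lambda^2,\qquad g_3=64\lambda^3+48\lambda H-6\sigma^2 .
\]
Since $X$ is periodic and non-constant, the cubic has three distinct real roots. Let $\omega$ and $\omega'$ be the real and imaginary half-periods of the associated Weierstrass function. Then $X$ oscillates between its minimum $\wp(\omega')$ and its maximum $\wp(\omega+\omega')$. The central arch is positive exactly when $n$ is even, so
\[
V_*(t)=\frac{2\lambda}3+\frac13\,\wp\Big(\frac{2t-1}{2\sqrt6}+\omega'+(n+1)\omega\Big).
\]
For $n=\lambda=0$ this is the $L^2$ maximizer of~\cite{ACF}; the shift $\omega'$ displayed in the arXiv version of that paper should be read as $\omega+\omega'$.
\end{expl}

\section{Comparison of the classes and minimization of the determinant}\label{s5}

Fix $n$ and $A>A_n$, and take the test pair and the multiplier $\mu$ which solve~\eqref{prob} for these data. By~\eqref{Lambda}, $\Lambda_k=\Lambda_n+(k-n)P$. Thus~\eqref{boundL1} and~\eqref{deficit} give
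\begin{equation}\label{support}
|\det(\ttt_V-\lambda)|\le M_n\,e^{(k-n)P}\qquad\text{for }V\text{ of class }k,\quad\|V\|_q\le A .
\end{equation}
For $q=1$ this also holds for measures. For $q>1$ it is strict when $k\ne n$.

\begin{proof}[Proof of Theorem~\ref{thmC}]
The first assertion is contained in Proposition~\ref{classes}. By~\eqref{support}, $M_{n\pm1}\le M_ne^{\pm P}$. For $q>1$ these inequalities are strict, because $M_{n\pm1}$ are attained. Multiplying them gives the stated log-concavity. The formula for the supremum holds because the determinant vanishes outside the sets $\OO_n$. Finally, a strictly log-concave finite sequence attains its maximum at one or two indices, and by Theorem~\ref{thmB} each index contributes one potential.
\end{proof}

In the rest of the paper $\lambda=0$.

\begin{prop}\label{large}
If $A>A_1$, then $\inf_{\|V\|_q\le A}\det\ttt_V=-M_1$. The minimizers, including measures when $q=1$, are the extremals of class $1$.
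\end{prop}

\begin{proof}
The kernels in~\eqref{series} are positive, so $|\DD_V-1|\le\DD_{|V|}-1$. If $\DD_V<0$, this reads $|\DD_V|\le\DD_{|V|}-2$. Since $|V|\in\OO_0$, we get $M_1<M_0$. Now apply~\eqref{support} with $n=1$. The case $k=0$ shows that $P<0$. Hence $|\det\ttt_V|\le M_1e^{P}<M_1$ in every class $k\ge2$.
\end{proof}

The same proof shows that $M_k<M_0$ for all $k\geq 1$ with $A>A_k$. So the problem of~\cite{ACF} is indeed the case $n=\lambda=0$ of~\eqref{prob}.

\begin{lemma}\label{negative}
For $q>1$ and $\lambda=0$, problem~\eqref{bvp} has at most one solution with $\Psi<0$ on $(0,1)$.
\end{lemma}

\begin{proof}
The function $u=-\Psi$ solves $u''=-u^\alpha+2H$. It is symmetric about any point at which it attains its maximum $b$, so $1/2$ is the only such point. With $\eta=-2Hb^{-\alpha}$, conservation of energy gives
\[
u'^2=2b^{\alpha+1}R_\eta(u/b),\qquad R_\eta(z)=\frac{1-z^{\alpha+1}}{\alpha+1}+\eta(1-z).
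\]
The function $R_\eta$ is strictly concave, with $R_\eta(0)\ge0=R_\eta(1)$, so it is positive on $(0,1)$. Thus $u'>0$ on $(0,1/2)$. Writing $F_\beta(\eta)=\int_0^1z^\beta(2R_\eta(z))^{-1/2}\dd z$, we obtain
\[
b^{(\alpha-1)/2}=2F_0(\eta),\qquad \int_0^1u^\alpha\dd t=2b^{(\alpha+1)/2}F_\alpha(\eta).
\]
Both $F_0$ and $F_\alpha$ are strictly decreasing. Hence $b$ and $\int_0^1u^\alpha\dd t$ are strictly decreasing functions of $\eta$. The latter integral is prescribed by $A$. This fixes $\eta$, and with it $b$, $H$ and $u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmD}]
(i) Suppose first that $\|\nu\|\le A\le4$. If a non-trivial solution vanishes at both ends of an interval $I$, then
\[
\int_Iy'^2\dd t=-\int_Iy^2\dd\nu\le A\max_Iy^2\le\frac{A|I|}4\int_Iy'^2\dd t ,
\]
so $|I|\ge1$. This is Lyapunov's inequality, and it also applies to $-\nu_-$. Hence $y_\nu$ and $\tilde y:=\tilde y_{-\nu_-}$ are positive on $(0,1)$. Then $\tilde y$ is concave, so $\tilde y\le1-t$. Two applications of~\eqref{wronsk} give
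\[
\DD_\nu\ge\DD_{-\nu_-}=1-\int t\,\tilde y\dd\nu_-\ge1-\int t(1-t)\dd\nu_-\ge1-\frac A4 .
\]
Equality holds exactly for $\nu=-A\delta_{1/2}$, and narrow wells approach this value.

Narrow wells at $1/2$ also show that $A_1\le4$. For $A>4$ we may therefore use Proposition~\ref{large}, and it remains to solve~\eqref{triple} with $n=1$. Here
\[
h_*(c)=\frac c2,\qquad T_1(c,h)=\frac1h+\frac1{r-c}+\frac1{r+c}.
\]
If $4<A\le8+4\sqrt2$, take $c=(A-4)/2$, $h=2+2/c$ and $\ell=0$. Then $r=c+2=A/2$ and $T_1=1$, and the condition $h\ge c/2$ is equivalent to $A\le8+4\sqrt2$. The atom lies at $1/(r-c)=1/2$, and $M_1=c=A/2-2$. If $A>8+4\sqrt2$, take
\[
c=1+\sqrt{1+A},\qquad h=\frac c2,\qquad \ell=1-\frac{2+2\sqrt2}{c}>0 .
\]
Then $r=\sqrt2\,c$, $T_1+\ell=1$ and $c^2\ell+2r=c^2-2c=A$. Theorem~\ref{thmA} gives the stated minimizers, and $M_1=(3+2\sqrt2)(4/c)\,e^{c-2-2\sqrt2}$.

(ii) For $A>A_1$, combine Proposition~\ref{large} with Theorem~\ref{thmB}. Let $A\le A_1$. The ball contains $0$ and does not meet $\OO_1$, so $\theta(1)\le\pi$ throughout it. Hence $y_V>0$ on $(0,1)$ for every $V$ in the ball, and by reflection $\tilde y_V>0$ as well.

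A minimizer $V$ exists, as was noted in~\cite{ACF}: the ball is weakly compact, and weak convergence of potentials implies uniform convergence of the solutions, by the Arzel\`a--Ascoli theorem. Let $\Phi=y_V\tilde y_V$. By~\eqref{wronsk}, $\int_0^1\Phi\,(W-V)\dd t\ge0$ for every $W$ in the ball. The case of equality in H\"older's inequality gives $\|V\|_q=A$ and $V=-\gamma\Phi^{\alpha-1}$, for some $\gamma>0$. Since $\Phi''=2V\Phi+2y_V'\tilde y_V'$ and $(y_V'\tilde y_V')'=V\Phi'$, we obtain
\[
\Phi''=-\gamma\,\frac{4q-2}q\,\Phi^\alpha+\text{constant}.
\]
Put $\Psi=-\sigma\Phi$, with $\sigma^{\alpha-1}=\gamma(4q-2)/q$. This is a negative solution of~\eqref{bvp} whose potential is $V$. By Lemma~\ref{negative} it is the only one, and so the minimizer is unique.
\end{proof}

\end{document}
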